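\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathscr O}
\newcommand{\II}{\mathscr I}
\newcommand{\one}{\mathbf 1}
\newcommand{\hc}{\mathbf{hc}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sP}{\mathsf P}
\newcommand{\lExt}{\mathscr E\!\mathit{xt}}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\coker}{coker}

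\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{The integral local DT/PT correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth curve in a smooth $3$-fold $Y$. Davison and Ricolfi showed that the Quot schemes $Q^n_C=\Quot_Y(\II_C,n)$ are locally critical loci, and that their virtual motives satisfy a DT/PT formula. We prove that the integral sheaves of vanishing cycles of the local models glue on all the $Q^n_C$ if and only if $c_1(Y)=0$ in $H^2(Y,\Z)$. For every such $Y$ we lift the DT/PT formula to an isomorphism of complexes of sheaves of abelian groups on $\Sym^nY$, and we extend it to all Cohen--Macaulay curves. For $Y=\A^3$ the isomorphism also holds for monodromic mixed Hodge modules and for Voevodsky motives. This proves the purity conjecture of Davison and Ricolfi.
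\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $Y$ be a smooth quasi-projective complex $3$-fold. For a curve $C\subset Y$, write $Q^n_C=\Quot_Y(\II_C,n)$ for the scheme of length $n$ quotients of its ideal sheaf. Davison and Ricolfi \cite{DR} proved that for a line $L\subset\A^3$ the scheme $Q^n_L$ is the critical locus of a function $h_n$, and computed its virtual motive relative to $\Sym^n\A^3$. Following \cite{BBS}, they used power structures to define a class $[Q^n_C]_{\mathrm{vir}}$ for every smooth $C\subset Y$, and obtained the local motivic DT/PT correspondence
\begin{equation}\label{eq:DR}
[Q^n_C]_{\mathrm{vir}}=\sum_{j=0}^n\,[\Hilb^{n-j}Y]_{\mathrm{vir}}\cdot[\Sym^jC]_{\mathrm{vir}}.
\end{equation}
They conjectured that for $L\subset\A^3$ this identity comes from an isomorphism of mixed Hodge modules \cite[Conjecture 6.1]{DR}, as a first step towards a cohomological correspondence for other curves and $3$-folds.

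In this paper we determine the $3$-folds for which \eqref{eq:DR} can be categorified by vanishing cycles, and we categorify it for all of them. The resulting isomorphism has integer coefficients, so it cannot be deduced from purity and the decomposition theorem. It holds for singular and non-reduced curves as well. Its geometric origin is that the Quot schemes of $\II_C$ and of $\OO_Y\oplus\lExt^1(\II_C,\OO_Y)$ are cut out of the two sides of a flop.

\subsection{Main results}
Let $C\subset Y$ be a Cohen--Macaulay curve. The role of $\Sym^jC$ is then played by
\[
P^j_C=\Quot_Y(\lExt^1(\II_C,\OO_Y),j).
\]
Its points are the stable pairs with scheme-theoretic support $C$ and cokernel of length $j$; see \cite{PT,BR}. If $C$ is Gorenstein, then $P^j_C\cong\Hilb^jC$.

Each of $Q^n_C$, $\Hilb^nY$ and $P^n_C$ maps to the stack $\mathfrak M_n(Y)$ of sheaves of length $n$. The stack $\mathfrak M_n(\A^3)$ is a critical locus. We denote by $\Phi$ the pullbacks of its sheaf of vanishing cycles, normalised to have generic stalk $\Z$ in degree $0$. On $Q^n_L$ this is, up to a twist, the sheaf of vanishing cycles of $h_n$ (Proposition \ref{prop:line}). We write $\hc$ for Hilbert--Chow maps, $\boxtimes_\cup$ for the external product followed by addition of cycles, and $\tw j$ for the twist $(-j)[-2j]$. The categorified correspondence is an isomorphism
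\begin{equation}\label{eq:main}
\hc_*\Phi_{Q^n_C}\;\cong\;\bigoplus_{j=0}^n\hc_*\Phi_{\Hilb^{n-j}Y}\boxtimes_\cup\hc_*\Phi_{P^j_C}\tw j
\end{equation}
on $\Sym^nY$. We begin with affine space.

\begin{thm}\label{thm:1}
For every Cohen--Macaulay curve $C\subset\A^3$ there is an isomorphism \eqref{eq:main} of complexes of sheaves of abelian groups, of monodromic mixed Hodge modules, and of Voevodsky motives with integer coefficients. In particular, the purity conjecture \cite[Conjecture 6.1]{DR} holds.
\end{thm}

For motives, the external product of two sheaves of vanishing cycles is to be read as the sheaf of vanishing cycles of the sum of the two functions.

Now let $Y$ be arbitrary, and let $C$ be smooth or empty. An open embedding $\psi\colon U\to\A^3$ of a classical open set $U\subset Y$, with $\psi^{-1}(L)=C\cap U$, identifies an open subset of $Q^n_C$ with an open subset of $Q^n_L$. By a \emph{DT sheaf} on $Q^n_C$ we mean a complex of sheaves of abelian groups which, under such identifications, is locally isomorphic to $\Phi_{Q^n_L}$.

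\begin{thm}\label{thm:2}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The scheme $Q^n_C$ carries a DT sheaf for every $n$.
\item[(b)] The scheme $Q^4_C$ carries a DT sheaf.
\item[(c)] $c_1(Y)=0$ in $H^2(Y,\Z)$.
\end{enumerate}
\end{thm}

Thus, although \eqref{eq:DR} holds for a line in $\PP^3$, there is no DT sheaf behind it. The same applies to the virtual motive of $\Hilb^4\PP^3$ defined in \cite{BBS}. On the other hand, gluing does not require a holomorphic volume form. When (c) holds we glue on $\mathfrak M_n(Y)$ itself, so that both sides of \eqref{eq:main} are defined for every $C$.

\begin{thm}\label{thm:3}
Let $Y$ be a smooth quasi-projective $3$-fold with $c_1(Y)=0$ in $H^2(Y,\Z)$, and let $C\subset Y$ be a Cohen--Macaulay curve. Then \eqref{eq:main} holds with integer coefficients. If $C$ is locally planar, then $\Phi_{P^j_C}$ is the constant sheaf $\Z$ on $\Hilb^jC$. If $C$ is smooth, then with rational coefficients
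\begin{equation}\label{eq:sym}
\bigoplus_{n\geq0}\hc_*\Phi_{Q^n_C}\cong\Sym_\cup\Biggl(\Q_C\tw1\oplus\bigoplus_{n\geq1}\bigoplus_{i=n-1}^{2n-2}\Delta_{n*}\Q_Y\tw i\Biggr),
\end{equation}
where $\Delta_n\colon Y\to\Sym^nY$ is the small diagonal and $\Q_C$ lives on $\Sym^1Y$.
\end{thm}

We in fact prove \eqref{eq:main} in every rank, for all coherent sheaves of homological dimension at most one (Theorems \ref{thm:local} and \ref{thm:global}).

\subsection{Calabi--Yau $3$-folds}
Theorem \ref{thm:3} applies to every $3$-fold with trivial canonical bundle, projective or not, with no condition on $H^1(\OO_Y)$ or on the deformations of $C$.

\begin{example}
Let $C$ be a smooth curve in a projective Calabi--Yau $3$-fold $Y$. The cohomology of $\Sym^jC$ is torsion-free, so \eqref{eq:main} gives an isomorphism of graded abelian groups
\[
H^*(Q^n_C,\Phi)\cong\bigoplus_{j=0}^nH^*(\Hilb^{n-j}Y,\Phi)\otimes H^*(\Sym^jC,\Z)[-2j].
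\]
The Euler characteristic of the left hand side is $(-1)^n$ times the Behrend weighted Euler characteristic of $Q^n_C$. When $C$ has BPS number $1$, for instance when it is rigid, the latter is the $C$-local DT invariant \cite{Ric}.
\end{example}

\subsection{Organisation of contents}
Section \ref{sec:back} fixes notation and discusses earlier work. In Section \ref{sec:local} we construct the flop and prove Theorem \ref{thm:1}. In Section \ref{sec:glue} we glue the local models by a microlocal argument and compute the obstruction, proving Theorem \ref{thm:2}. Theorem \ref{thm:3} is proved in Section \ref{sec:global}. Section \ref{sec:further} records what is left open.

\section{Background material}\label{sec:back}

\subsection{Coefficients}
All functors are derived. We use three coefficient theories:
\begin{enumerate}
\item[(B)] bounded complexes of sheaves of abelian groups in the classical topology;
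\item[(H)] complexes of mixed Hodge modules and, after taking vanishing cycles, of monodromic mixed Hodge modules \cite[\S2]{DM};
\item[(M)] Voevodsky motives with integer coefficients \cite{CD}, with the nearby cycle functor of \cite[\S3.5]{Ay}.
\end{enumerate}
Sections \ref{sec:glue} and \ref{sec:global} use only (B). Each theory has the six operations. We write $\one$ for the constant object.

For a function $f$, let $\phi_f$ be the fibre of the map from restriction to $f^{-1}(0)$ to nearby cycles. It commutes with projective direct image and smooth pullback. On a smooth variety, $\phi_f\one$ is supported on $\crit(f)$. In (B) and (H) the functor $\phi_f$ preserves perverse sheaves and satisfies the Thom--Sebastiani theorem \cite{Ma,DM}: $\phi_{f\oplus f'}\one\cong\phi_f\one\boxtimes\phi_{f'}\one$ for functions on smooth varieties whose only critical value is $0$.

Let $\mathbb D_Z$ be the dualising object of $Z$, and put $\mathsf C_d(Z)=\Hom(\one,\mathbb D_Z\tw d)$. This is $H^{\mathrm{BM}}_{2d}(Z,\Z)$ in (B) and the Chow group $\mathrm{CH}_d(Z)$ in (M). In each theory it vanishes for $d>\dim Z$, and subvarieties of dimension $d$ have classes in it. Given $p\colon Z\to S$ and $p'\colon Z'\to S$ with $Z'$ smooth of dimension $d$, adjunction and base change give
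\begin{equation}\label{eq:corr}
\Hom(p_!\one,p'_*\one\tw m)=\mathsf C_{d+m}(Z\times_SZ'),
\end{equation}
compatibly with restriction to open subsets of $Z$ or of $S$.

Let $u\colon\A^1\setminus\{1\}\to\A^1$ be the inclusion, and put $\mathcal K=u_*\one$. The stalk of $\mathcal K$ at $0$ is $\one$. Its compactly supported cohomology vanishes, being dual to the cohomology of the pair $(\A^1,\{1\})$. We use $\mathcal K$ in the manner of Laumon's homogeneous Fourier kernel \cite{La}.

\begin{lemma}\label{lem:fourier}
Let $p\colon\mathcal V\to N$ be a vector bundle of rank $e$, and let $g$ be a fibrewise linear function on $\mathcal V$. Let $\iota\colon Z\to N$ be the locus over which $g$ vanishes identically. Then $p_!(p^*K\otimes g^*\mathcal K)\cong\iota_*\iota^*K\tw e$ for every $K$.
\end{lemma}

\begin{proof}
By the projection formula we may take $K=\one$. Locally on $N\setminus Z$ the function $g$ is a fibre coordinate, so $p_!g^*\mathcal K$ vanishes there. Over $Z$ we have $g^*\mathcal K=\one$.
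\end{proof}

\subsection{Vanishing cycles on Quot schemes}
Let $R_n(Y)$ be the scheme of length $n$ sheaves $T$ on $Y$ with a basis of $H^0(T)$, so that $\mathfrak M_n(Y)=[R_n(Y)/\GL_n]$. Put $V=\C^n$. Then $R_n(\A^3)$ is the critical scheme of
\[
f_n\colon\End(V)^3\to\A^1,\qquad A=(A_1,A_2,A_3)\mapsto\Tr A_3[A_1,A_2].
\]
We set $\Phi_n=\phi_{f_n}\one\tw{n-n^2}$.

For a coherent sheaf $E$ on $Y$ there are two maps $q,\bar q\colon\Quot_Y(E,n)\to\mathfrak M_n(Y)$. They send a quotient $T$ to $T$ and to its linear dual $T^*$ respectively. Whenever $\Phi_n$ has been defined on $\mathfrak M_n(Y)$, we put
\[
\sQ_n(E)=\hc_*q^*\Phi_n,\qquad\sP_n(E)=\hc_*\bar q^*\Phi_n.
\]
In \eqref{eq:main}, $\Phi$ means $q^*\Phi_n$ on $Q^n_C$ and $\Hilb^nY$, and $\bar q^*\Phi_n$ on $P^n_C$. The dual appears because the cokernel of a stable pair is dual to the corresponding quotient of $\lExt^1(\II_C,\OO_Y)$.

\subsection{The Hilbert scheme of points}
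Davison's calculation of the BPS sheaves of $\A^3$ \cite[\S5]{Da2}, combined with the decomposition of framed moduli in \cite[\S4]{DM}, gives an isomorphism in (H)
\begin{equation}\label{eq:hilb}
\bigoplus_{n\geq0}\sQ_n(\OO_{\A^3})\cong\Sym_\cup\Biggl(\bigoplus_{n\geq1}\bigoplus_{i=n-1}^{2n-2}\Delta_{n*}\Q_{\A^3}\tw i\Biggr).
\end{equation}
We use it only for the purity conjecture and for \eqref{eq:sym}.

\begin{remark}[Related work]
Motivic DT/PT formulas on Calabi--Yau $3$-folds, with values in Grothendieck rings, are studied in \cite{JiY,Ch}, and the numerical local correspondence in higher rank in \cite{BR}. P\u adurariu and Toda \cite{PaT} prove semiorthogonal decompositions for DT/PT quivers, with applications to reduced plane curves in $\A^3$. Purity for Quot schemes of vector bundles on surfaces is proved in \cite{JKMRS}. Perverse sheaves on oriented moduli spaces of sheaves on Calabi--Yau $3$-folds are constructed in \cite{BBDJS,KL}, and their hyperbolic localisation is studied in \cite{Des}. Those constructions rest on the holomorphic volume form, and we do not use them. Without the loops, Proposition \ref{prop:wall} below is a case of Q.~Jiang's formula \cite{JiQ}.
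\end{remark}

\section{The local model as a flop}\label{sec:local}

\subsection{Framed quiver geometry}
For $a,b\geq0$ consider triples
\[
(A,I,J)\in\End(V)^3\times\Hom(\C^a,V)\times\Hom(V,\C^b).
\]
They are representations of a quiver with three loops and a framing vertex of dimension one. A triple is \emph{stable} if the image of $I$ generates $V$ under $A$. It is \emph{costable} if $\ker J$ contains no non-zero $A$-invariant subspace. The group $\GL_n$ acts freely on each of these loci. The quotients $M^+_{a,b}(n)$ and $M^-_{a,b}(n)$ are smooth of dimension $2n^2+(a+b)n$, or empty, and they have projective maps $\pi^\pm$ to the affine quotient $M^0_{a,b}(n)$. The triples which are both stable and costable are the simple representations. They form an open subset $M^s\subset M^0_{a,b}(n)$ over which both maps $\pi^\pm$ are isomorphisms.

The critical loci of $f_n$ on $M^+_{a,0}(n)$ and on $M^-_{0,a}(n)$ are both $\Quot_{\A^3}(\OO^a,n)$, the quotient being $V$ and $V^*$ respectively. So for a quotient $E$ of $\OO^a$, the objects $q^*\Phi_n$ and $\bar q^*\Phi_n$ are restrictions of $\phi_{f_n}\one\tw{n-n^2}$ from these two varieties. In (H) and (M) we take this as their definition. By smooth base change it does not depend on the generators of $E$.

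The next estimate is a case of the smallness theorems of \cite{MR,Re}; see also \cite{COZZ}. We include the short proof.

\begin{lemma}\label{lem:small}
Let $b=a$ and $d=2n^2+2an$. For any signs $\epsilon,\epsilon'$, the part of $M^\epsilon\times_{M^0}M^{\epsilon'}$ lying over $M^0\setminus M^s$ has dimension less than $d$.
\end{lemma}

\begin{proof}
A point of $M^0\setminus M^s$ is a sum $W_0\oplus\dots\oplus W_l$ of simple representations, where $l\geq1$ and $W_0$ contains the framing vertex. Let $d_i$ be the dimension of $W_i$ at the other vertex. For fixed $(d_i)$ these points form a set of dimension at most
\[
2\sum_{i=0}^ld_i^2+2ad_0+l.
\]
A representation above such a point is block triangular with diagonal blocks $W_i$, taken in one of finitely many orders. Put $e=\sum_{i<i'}d_id_{i'}$. The other blocks of $A$ depend on $3e$ parameters. Those of $(I,J)$ depend on $a(n-d_0)$ parameters, because a factor before $W_0$ contributes only entries of $I$, and a factor after $W_0$ only entries of $J$.

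The invertible block triangular matrices which are the identity on $W_0$ and scalar on the other $W_i$ form a group of dimension $e+l$. It acts freely on stable and on costable triples. Hence the fibres of $\pi^\pm$ have dimension at most $2e+a(n-d_0)-l$. Adding twice this number to the first bound gives $d-l$.
\end{proof}

\begin{prop}\label{prop:flop}
On $M^0_{a,a}(n)$ there is an isomorphism $\pi^+_*\one\cong\pi^-_*\one$. In \textup{(B)} both sides are shifted perverse sheaves.
\end{prop}

\begin{proof}
By \eqref{eq:corr} and Lemma \ref{lem:small}, a morphism $\pi^\epsilon_*\one\to\pi^{\epsilon'}_*\one$ is determined by its restriction to $M^s$. The closure of the diagonal of $M^s$ defines morphisms in both directions which are the identity over $M^s$. They are therefore mutually inverse. Perversity holds because the maps $\pi^\pm$ are small.
\end{proof}

Next we stratify $M^-_{a,b+r}(n)$. Write $J=(J',J'')$ according to $\C^{b+r}=\C^b\oplus\C^r$. Let $V''$ be the largest invariant subspace of $\ker J'$, and put $V'=V/V''$. Let $S_j$ be the locus where $\dim V'=j$. From now on $k=n-j$. The unions $S_{\leq j}=S_0\cup\dots\cup S_j$ are closed. Recording the data induced on $V'$ and $V''$ defines
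\begin{equation}\label{eq:eta}
\eta_j\colon S_j\to F_j=M^-_{a,b}(j)\times M^-_{0,r}(k).
\end{equation}

This is a vector bundle of rank $2jk+ak+rj$. Indeed, choose a splitting $V=V''\oplus V'$. The remaining data are three maps $V'\to V''$, a map $\C^a\to V''$ and a map $V'\to\C^r$. Changing the splitting by $\theta\in\Hom(V',V'')$ translates these data by a linear function of $\theta$. If the translation is zero, the image of $\theta$ is an invariant subspace of $V''$ killed by $J''$, so $\theta=0$.

\begin{prop}\label{prop:wall}
Let $a=b+r$ with $r\geq0$. For a variety $Z$ over $M^0_{a,b}(n)$, write $\mathsf h(Z)$ for the $!$-direct image of $\one_Z$. Then
\[
\mathsf h\bigl(M^+_{a,b}(n)\bigr)\cong\bigoplus_{j+k=n}\mathsf h\bigl(M^-_{a,b}(j)\times M^+_{r,0}(k)\bigr)\tw{2jk+bk}.
\]
Here the product maps to $M^0_{a,b}(n)$ by forgetting the framing of the second factor and taking the direct sum.
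\end{prop}

\begin{proof}
Forgetting $J''$ makes $M^+_{a,a}(n)$ a vector bundle of rank $rn$ over $M^+_{a,b}(n)$. So Proposition \ref{prop:flop} gives $\mathsf h(M^+_{a,b}(n))\tw{rn}\cong\mathsf h(M^-_{a,a}(n))$.

We split the triangles $\mathsf h(S_j)\to\mathsf h(S_{\leq j})\to\mathsf h(S_{\leq j-1})$ as for a Bia\l ynicki-Birula decomposition; compare \cite{Bro}. The map $\eta_j$ is a map over $M^0_{a,b}(n)$, and $F_j$ is projective over this base because the direct sum map is finite. By \eqref{eq:corr}, the closure of the graph of $\eta_j$ defines a morphism
\[
\mathsf h(S_{\leq j})\to\mathsf h(F_j)\tw{2jk+ak+rj}.
\]
Its composite with $\mathsf h(S_j)\to\mathsf h(S_{\leq j})$ is the trace isomorphism of the vector bundle $\eta_j$. Thus the triangles split, and $\mathsf h(M^+_{a,b}(n))\cong\bigoplus_j\mathsf h(F_j)\tw{2jk+bk}$.

For $b=0$ only $j=0$ occurs, and this reads $\mathsf h(M^+_{r,0}(n))\cong\mathsf h(M^-_{0,r}(n))$ over $M^0_{r,0}(n)=M^0_{0,0}(n)$. Substituting this into the second factor of $F_j$ finishes the proof.
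\end{proof}

\subsection{The correspondence on affine space}

\begin{theorem}\label{thm:local}
Let $\varphi\colon\OO^b\to\OO^a$ be a map on $\A^3$ with $r=a-b\geq0$. Put $E=\coker\varphi$ and $E'=\coker\varphi^\vee$. In each of the three theories,
\begin{equation}\label{eq:general}
\sQ_n(E)\cong\bigoplus_{j+k=n}\sQ_k(\OO^r)\boxtimes_\cup\sP_j(E')\tw{rj}.
\end{equation}
In \textup{(M)}, the product $\phi_{f_k}\one\boxtimes\phi_{f_j}\one$ implicit on the right is to be read as $\phi_{f_k\oplus f_j}\one$.
\end{theorem}

\begin{proof}
Lift the entries $\varphi_{st}$ to non-commutative polynomials, and put
\[
g=\sum_{s,t}J_t\,\varphi_{st}(A)\,I_s.
\]
Both $f_n$ and $g$ are functions on $M^0_{a,b}(n)$. Let $\rho$ be the projection of this space to $M^0_{0,0}(n)$, which contains $\Sym^n\A^3$ as a closed subvariety. We apply the functor $K\mapsto\rho_!(\phi_{f_n}K\otimes g^*\mathcal K)$ to Proposition \ref{prop:wall}. All the varieties in that statement are projective over $M^0_{a,b}(n)$, so we may compute on them.

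The space $M^+_{a,b}(n)$ is a vector bundle of rank $bn$ over $M^+_{a,0}(n)$, with fibre coordinate $J$. The function $f_n$ comes from the base, and $g$ is fibrewise linear. Over a point of $\crit(f_n)$, the function $g$ vanishes identically exactly when $\OO^a\to V$ factors through $E$. By Lemma \ref{lem:fourier}, the left hand side becomes $\sQ_n(E)\tw{n^2-n+bn}$.

On the right, $f_n$ pulls back to $f_j\oplus f_k$, and $g$ depends only on the first factor. That factor is a vector bundle of rank $aj$ over $M^-_{0,b}(j)$, with fibre coordinate $I$. Over a critical point, $g$ vanishes identically exactly when $\OO^b\to(V')^*$ factors through $E'$. So the $j$-th summand becomes $\sQ_k(\OO^r)\boxtimes_\cup\sP_j(E')$, twisted by
\[
(2jk+bk)+aj+(j^2-j)+(k^2-k)=n^2-n+bn+rj.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:versal}
For singular $C$ we do not claim that $Q^n_C$ is a critical locus. The complex $q^*\Phi_n$ has the following meaning. Let $\varphi$ vary by adding all matrices with entries of degree less than $n$. The resulting relative Quot scheme is an affine bundle over $\Quot_{\A^3}(\OO^a,n)$, so it is smooth over $\mathfrak M_n(\A^3)$. It is therefore locally a critical locus, and $q^*\Phi_n$ is the restriction of its sheaf of vanishing cycles to the fibre over $\varphi$. The same holds for $E'$ and $\bar q$.
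\end{remark}

\subsection{Planar curves and the line}
In this subsection we work in (B) or (H). Let $R^{\mathrm{pl}}_n(Y)\subset R_n(Y)$ be the open set of sheaves whose dual is isomorphic to $\OO_Z$, for a subscheme $Z$ of embedding dimension at most $2$ at each point.

\begin{lemma}\label{lem:planar}
The restriction of $\Phi_n$ to $R^{\mathrm{pl}}_n(\A^3)$ is isomorphic to $\one$.
\end{lemma}

\begin{proof}
Let $H\subset\Hilb^n\A^3$ be the open set of such $Z$. By Fogarty's theorem for surfaces \cite{Fo}, each $Z\in H$ is smoothable and has a tangent space of dimension $2n+n$. So $H$ is smooth and connected of dimension $3n$. Its fundamental group is a quotient of that of the configuration space, which is $\mathfrak S_n$. Every permutation is realised by a loop in $\Hilb^nL\cong\A^n$, so $H$ is simply connected.

The frame bundle of $H$ maps onto $R^{\mathrm{pl}}_n$, smoothly and with connected fibres of dimension $n$. Hence $R^{\mathrm{pl}}_n$ is smooth of codimension $2(n^2-n)$ in $\End(V)^3$. By the Morse--Bott lemma, $\Phi_n$ is locally isomorphic to $\one$ there. Its pullback to the frame bundle descends to $H$, so it is constant. As the fibres are connected, $\Phi_n$ is constant on $R^{\mathrm{pl}}_n$.
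\end{proof}

Let $L=\{x=y=0\}$. Up to the signs of the coordinates, the critical chart of \cite[\S3.4]{DR} is $M^+_{2,1}(n)$ with the function
\[
h_n=f_n+J\sigma,\qquad\sigma=A_1I_2-A_2I_1.
\]
It is shown there that $\crit(h_n)=Q^n_L$, embedded in the locus $J=0$.

\begin{prop}\label{prop:line}
On $Q^n_L$ there is an isomorphism $\phi_{h_n}\one\cong q^*\Phi_n\tw{n^2}$.
\end{prop}

\begin{proof}
Assume $n>0$, and let $p\colon M^+_{2,1}(n)\to M^+_{2,0}(n)$ forget $J$. Since $I\neq0$, the derivative of $\sigma$ with respect to $(A_1,A_2)$ is surjective. So $Z=\{\sigma=0\}\subset M^+_{2,0}(n)$ is smooth of codimension $n$. Restriction to $p^{-1}(Z)$ gives a morphism
\[
p_!\phi_{h_n}\one\to\phi_{f_n|_Z}\one\tw n.
\]
We check locally that it is an isomorphism. Both sides vanish off $Z$. Near $Z$, take the components $\sigma_i$ as part of a coordinate system and write $f_n=f_n|_Z+\sum\sigma_ic_i$. After translating $J_i$ by $c_i$ we have $h_n=f_n|_Z\oplus\sum\sigma_iJ_i$. By Thom--Sebastiani it remains to treat $\sum\sigma_iJ_i$, which is the basic case of dimensional reduction \cite[Theorem A.1]{Da1}.

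It now suffices to show that the base change map $(\phi_{f_n}\one)|_Z\to\phi_{f_n|_Z}\one$ is an isomorphism along $Q^n_L$. Let $\widetilde Z$ be the frame bundle of $Z$. Let $\Xi$ be the vector space of tuples $(\xi_1,\xi_2,v_1,v_2)$, where the $\xi_i$ are polynomials in one variable of degree less than $n$ and $v_i\in V$. Define $\mu\colon\Xi\times\widetilde Z\to\End(V)^3\times V^2$ by
\[
\mu=\bigl(A_1+\xi_1(A_3),\,A_2+\xi_2(A_3),\,A_3,\,I_1+v_1,\,I_2+v_2\bigr).
\]
By cyclicity of the trace, $f_n\circ\mu$ is pulled back from $\widetilde Z$. The derivative of $\sigma\circ\mu$ along $\Xi$ at $0$ is
\[
\xi_1(A_3)I_2-\xi_2(A_3)I_1+A_1v_2-A_2v_1.
\]
This is surjective when the $A_i$ commute, since then $I_1,I_2$ generate $V/(A_1V+A_2V)$ under $A_3$. So $\mu$ is smooth at the points of $\{0\}\times\widetilde Z$ over $Q^n_L$. Smooth base change for $\mu$ and for the projection to $\widetilde Z$ proves the claim.
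\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
The ideal of a Cohen--Macaulay curve in $\A^3$ has a resolution $0\to\OO^b\to\OO^{b+1}\to\II_C\to0$. Then $r=1$ and $E'=\lExt^1(\II_C,\OO)$, so \eqref{eq:general} is \eqref{eq:main}.

For $C=L$, Lemma \ref{lem:planar} gives $\sP_j(E')=\one_{\Sym^jL}$. Together with \eqref{eq:hilb}, this proves \eqref{eq:sym} for $L\subset\A^3$ in (H). By Proposition \ref{prop:line}, the complex considered in \cite[\S6.1]{DR} is
\[
\mathcal F_{L/\A^3}=\bigoplus_n\hc_!\phi_{h_n}\Q\tw{-2n-n^2}=\bigoplus_n\sQ_n(\II_L)\tw{-2n}.
\]
Hence
\[
\mathcal F_{L/\A^3}\cong\Sym_\cup\Biggl(\Q_L\tw{-1}\oplus\bigoplus_{n\geq1}\bigoplus_{i=-n-1}^{-2}\Delta_{n*}\Q_{\A^3}\tw i\Biggr).
\]
This is the conjectured isomorphism, and its right hand side is pure. (On taking compactly supported cohomology, each generator supported on $\A^3$ acquires a twist $\tw3$. This twist should be inserted in the absolute formula displayed in \cite[Conjecture 6.1]{DR}.)
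\end{proof}

\section{Gluing the local models}\label{sec:glue}

From now on we work in (B). For a classical open set $U\subset Y$, let $R_n(U)\subset R_n(Y)$ be the open set of sheaves supported in $U$. An open embedding $\psi\colon U\to\A^3$ induces an open embedding of complex spaces $R_n(U)\to R_n(\A^3)$, also denoted by $\psi$. The same holds in holomorphic families.

\subsection{Rigidity of the sheaf of vanishing cycles}
A change of coordinates need not preserve the volume form, and so need not respect the function $f_n$. It does preserve the Behrend function, and this turns out to be enough.

\begin{lemma}\label{lem:rigid}
Let $B$ be a ball, and let $\psi\colon B\times U\to\A^3$ be a holomorphic map such that every $\psi_s$, $s\in B$, is an open embedding. Then the complex $\mathcal F=\psi^*\Phi_n$ on $B\times R_n(U)$ is pulled back from $R_n(U)$.
\end{lemma}

\begin{proof}
Fix a prime $p$. The space $B\times R_n(U)$ is open in $B\times R_n(\A^3)$. So $\mathcal F\otimes\mathbb F_p$ is a shifted perverse sheaf, and its stalkwise Euler characteristic is, up to a global sign, the Behrend function of $B\times R_n(U)$. The Behrend function depends only on the analytic germ, and is multiplicative in products \cite[\S4]{JS}. Hence this Euler characteristic is pulled back from $R_n(U)$.

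Embed $R_n(U)$ locally in a manifold $N$. The normal Morse groups of a perverse sheaf over a field lie in a single degree. So its microsupport is the support of its characteristic cycle, which depends only on the stalkwise Euler characteristic \cite[Chapters IX and X]{KS}. It follows that the microsupport of $\mathcal F\otimes\mathbb F_p$ lies in $\Lambda=T^*_BB\times T^*N$.

Let $w$ be a holomorphic function vanishing at a point $x$, with $dw(x)\notin\Lambda$. Then $(\phi_w\mathcal F)_x$ is a perfect complex of abelian groups which vanishes modulo every prime, so it is zero. By \cite[Proposition 8.6.4]{KS}, the microsupport of $\mathcal F$ lies in $\Lambda$. Thus the cohomology sheaves of $\mathcal F$ are locally constant along $B$, and the lemma follows \cite[Propositions 5.4.5 and 2.7.8]{KS}.
\end{proof}

Pullback along a projection $\pr\colon B\times X\to X$ is fully faithful. So the lemma gives canonical isomorphisms $\psi_s^*\Phi_n\cong\psi_{s'}^*\Phi_n$ for $s,s'\in B$, which we call \emph{transport}. They are transitive, and compatible with shrinking $U$ and with pulling back the family.

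\subsection{The global sheaf}
Assume that $c_1(Y)=0$ in $H^2(Y,\Z)$. Then $K_Y$ has a continuous nowhere vanishing section $\omega$, which we fix. A \emph{chart} consists of an open set $U\subset Y$, not necessarily connected, a holomorphic open embedding $\psi\colon U\to\A^3$, and a continuous function $\ell\colon U\to\C$ such that
\[
\psi^*(dx\wedge dy\wedge dz)=e^\ell\omega.
\]
Every finite subset of $Y$ lies in a chart.

\begin{prop}\label{prop:glue}
There is a shifted perverse sheaf $\Phi^Y_n$ on $\mathfrak M_n(Y)$, with isomorphisms $\Phi^Y_n|_{R_n(U)}\cong\psi^*\Phi_n$ for all charts. These are compatible with transport in families of charts.
\end{prop}

\begin{proof}
Fix a finite set $\Sigma\subset Y$ and finitely many charts containing it. Choose a finite-dimensional vector space $\mathcal G$ of germs along $\Sigma$ of holomorphic maps to $\A^3$, which contains the given germs and surjects onto the space of $1$-jets along $\Sigma$. The germs of open embeddings form an open set $\mathcal G^\circ\subset\mathcal G$. It is the product of a vector space with
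\[
\mathrm{Conf}_\Sigma(\C^3)\times\GL_3^\Sigma.
\]
The ordered configuration space $\mathrm{Conf}_\Sigma(\C^3)$ is simply connected. So the choices of $\ell$ form the universal cover $\widetilde{\mathcal G}$ of $\mathcal G^\circ$, and our charts define points of $\widetilde{\mathcal G}$.

Each point of $\widetilde{\mathcal G}$ lies in a ball over which the germs are open embeddings of a common neighbourhood of $\Sigma$. Join two of our charts $\psi,\psi'$ by a path, and cover it by finitely many such balls. Transport gives an isomorphism $\psi^*\Phi_n\cong\psi'^*\Phi_n$ over $R_n(U')$, where $U'$ is a union of small balls around the points of $\Sigma$. By subdividing a homotopy, we see that its germ along $\Sigma$ is independent of the path. Any two choices of $\mathcal G$ lie in a third, so the germ is independent of $\mathcal G$. For the same reasons these germs satisfy the cocycle condition.

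If $\Sigma'\subset U'$ is another finite set, the same chain of families computes the isomorphism attached to $\Sigma'$. Hence the isomorphisms for the various $\Sigma$ agree on overlaps. Since perverse sheaves form a stack \cite{BBD}, they glue to transition maps on the whole overlap of any two charts, and these glue the sheaves $\psi^*\Phi_n$. The transition maps are equivariant because $\GL_n$ is connected.
\end{proof}

We drop the superscript $Y$. The complexes $\sQ_n(E)$ and $\sP_n(E)$ are now defined for all coherent sheaves $E$ on $Y$.

By a \emph{natural complex} we mean a rule of the following kind. To $Y$ and a list of vector bundles of fixed ranks, it attaches a complex on a space $X(Y)$ over $\Sym^nY$. The complex is built from the $\Phi_m$ and constant sheaves by sums, shifts, tensor products, pullbacks, $!$-direct images, and perverse cohomology on $\Sym^nY$. All the spaces and maps involved lie over $\Sym^nY$, and are functorial for holomorphic families of open embeddings and of isomorphisms of the bundles.

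\begin{lemma}\label{lem:transfer}
Let $\mathcal A$ and $\mathcal B$ be natural complexes on $X(Y)$. Suppose that for $\A^3$ with trivial bundles they are isomorphic shifted perverse sheaves. Then they are isomorphic for every $Y$ with $c_1(Y)=0$ and all bundles of the given ranks.
\end{lemma}

\begin{proof}
Fix an isomorphism $\alpha$ for $\A^3$. Let $c$ denote a chart $U$ together with trivialisations of the bundles on $U$. It gives an isomorphism $\alpha_c\colon\mathcal A\to\mathcal B$ over $X(U)$.

Let $c_s$ be a holomorphic family of such data over a ball $B$. Proposition \ref{prop:glue} identifies the pullback of each $\Phi_m$ from $\A^3$ with $\pr^*\Phi_m^Y$. By base change, $\alpha$ pulls back to a morphism $\pr^*\mathcal A\to\pr^*\mathcal B$ on $B\times X(U)$ which restricts to $\alpha_{c_s}$ at $s$. As $\pr^*$ is fully faithful, $\alpha_{c_s}$ is independent of $s$.

Near a finite set, any two data are joined by a chain of such families, because $\widetilde{\mathcal G}$ and the general linear groups are connected. So the $\alpha_c$ agree locally on overlaps. Morphisms of perverse sheaves form a sheaf, so the $\alpha_c$ glue.
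\end{proof}

\subsection{The obstruction}
Let $\Gamma\subset\bigwedge^2\C^6$ be the affine cone over the Grassmannian $\mathrm{Gr}(2,6)$, and put $\Gamma^\circ=\Gamma\setminus0$. The group of linear automorphisms of $\Gamma$ is $\mathsf G=\GL_6/\{\pm1\}$.

The space $\Gamma^\circ$ is the quotient by $\SL_2$ of the Stiefel variety of $2$-frames in $\C^6$. The latter is $8$-connected, with $H^9=\Z$. So $\Gamma^\circ$ is simply connected, and in degrees at most $9$ its integral cohomology has a basis
\[
1,\quad\beta,\quad\beta^2,\quad\gamma\qquad\text{in degrees }0,4,8,9,
\]
where $\beta$ is the second Chern class of the $\SL_2$-bundle. For a $\Gamma^\circ$-bundle over a space $S$ with structure group $\mathsf G$, define $\kappa\in H^2(S,\Z)$ by the equation $d_2\gamma=\kappa\beta^2$ in the Leray spectral sequence.

\begin{lemma}\label{lem:kappa}
Up to sign, $\kappa$ is the first Chern class of the line bundle associated with the character $\det$ of $\mathsf G$.
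\end{lemma}

\begin{proof}
The class $\kappa$ is a characteristic class, and $H^2(B\mathsf G,\Z)\to H^2(B\GL_6,\Z)$ is injective. So we may take $S=B\GL_6$. The stabiliser of a point of $\Gamma^\circ$ has reductive part $\SL_2\times\GL_4$, so the total space is $B(\SL_2\times\GL_4)$. There $(1+c_1+\dots+c_6)/(1+\beta)$ is the total Chern class of a bundle of rank $4$. Its component of degree $10$ therefore vanishes:
\[
c_5-c_3\beta+c_1\beta^2=0.
\]
Hence $c_1\beta^2$ lies in the sixth step of the Leray filtration, and it is zero in $E_\infty^{2,8}$. It generates $E_2^{2,8}\cong\Z$, and the only differential with this target is $d_2\colon E_2^{0,9}\to E_2^{2,8}$. Thus $d_2\gamma=\pm c_1\beta^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
If (c) holds, then $q^*\Phi_n$ is a DT sheaf by Propositions \ref{prop:glue} and \ref{prop:line}. Clearly (a) implies (b). Assume (b). The map $H^2(Y,\Z)\to H^2(Y\setminus C,\Z)$ is injective, and $\Hilb^4(Y\setminus C)$ is open in $Q^4_C$. So we may assume that $C$ is empty. Let $\mathcal P$ be a DT sheaf on $H=\Hilb^4Y$.

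The singular locus $\iota\colon S\to H$ consists of the squares of maximal ideals, so $S\cong Y$. Let $u$ be the inclusion of its complement. By Dimca and Szendr\H oi \cite[Proposition 3.3.1 and its proof]{DS}, near the singular locus $\Hilb^4\A^3$ is $\A^3\times\Gamma$. Moreover, in suitable coordinates $f_4$ is the sum of the Pfaffian on $\bigwedge^2\C^6$ and a non-degenerate quadratic form. So $\mathcal P$ is locally the pullback of $\phi_{\mathrm{Pf}}\Z[6]$ from $\Gamma$.

The complex $u^*\mathcal P$ is a local system of rank one. It extends to $H$, because $\Gamma^\circ$ is simply connected. After twisting $\mathcal P$ we may assume that $u^*\mathcal P=\Z$.

The Milnor fibre of the Pfaffian is $\SL_6/\mathrm{Sp}_6$. Its integral cohomology is an exterior algebra on generators of degrees $5$ and $9$ \cite[Chapter III, \S6]{MT}. So $\iota^*\mathcal P$ has stalk $\Z$ in degrees $0,4,9$, and no other cohomology. The sheaf $\phi_{\mathrm{Pf}}\Z[15]$ is Verdier self-dual, so $\iota^!\mathcal P$ lives in degrees $9,14,18$. The triangle
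\[
\iota^!\mathcal P\to\iota^*\mathcal P\to\iota^*u_*\Z
\]
shows that $\mathcal H^9(\iota^*\mathcal P)\to\mathcal H^9(\iota^*u_*\Z)$ is surjective. Both sheaves have stalk $\Z$, so it is an isomorphism. But $\mathcal H^8(\iota^*\mathcal P)=0$. Comparing hypercohomology spectral sequences, we find that
\begin{equation}\label{eq:d2}
d_2\colon H^0\bigl(S,\mathcal H^9(\iota^*u_*\Z)\bigr)\to H^2\bigl(S,\mathcal H^8(\iota^*u_*\Z)\bigr)\quad\text{is zero.}
\end{equation}

Let $\rho$ be the projection to $S$ from the normal cone of $S$ in $H$, with the zero section removed. Along $\A^1\times S$, the deformation to the normal cone is locally a product with $\Gamma$. So the analogue of $\iota^*u_*\Z$ on $\A^1\times S$ has locally constant cohomology. Restricting it to $1$ and to $0$ gives $\iota^*u_*\Z\cong\rho_*\Z$. By \eqref{eq:d2}, the $\Gamma^\circ$-bundle $\rho$ has $\kappa=0$.

The tangent space of $H$ at $\mathfrak m^2$ is $\Hom(\mathfrak m^2/\mathfrak m^3,\mathfrak m/\mathfrak m^2)$. So the normal cone lies in the bundle $\mathscr H\!\mathit{om}(\Sym^2\Omega_Y,\Omega_Y)/T_Y$. It is therefore associated with the frame bundle of $T_Y$ through a homomorphism $\GL_3\to\mathsf G$. A scalar $t\in\GL_3$ acts on this bundle by $t$. It thus maps to the class of the scalar $t^{1/2}\in\GL_6$, whose determinant is $t^3$. So the character $\det$ of $\mathsf G$ restricts to the determinant of $\GL_3$. By Lemma \ref{lem:kappa}, $c_1(Y)=\pm\kappa=0$.
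\end{proof}

\begin{remark}
With rational coefficients the same proof shows that $c_1(Y)$ must be torsion. In particular, the local mixed Hodge modules do not glue on $\Hilb^4\PP^3$.
\end{remark}

\section{Relative DT theory of a $3$-fold}\label{sec:global}

In this section $c_1(Y)=0$. The two sides of \eqref{eq:main} are not shifted perverse sheaves in general, so Lemma \ref{lem:transfer} does not apply to them. Instead we globalise the flop and the stratification separately, each on a space where the sheaves are perverse.

\subsection{The flop}

\begin{prop}\label{prop:gflop}
Let $\varphi\colon E_1\to E_0$ be a map between vector bundles on $Y$ of the same rank $a$. Then $\sQ_n(\coker\varphi)\cong\sP_n(\coker\varphi^\vee)$.
\end{prop}

\begin{proof}
Let $\widetilde X\to R_n(Y)$ be the vector bundle whose fibre at $T$ is the space of pairs
\[
I\in\Hom(E_0,T),\qquad J\in\Hom(E_1,T)^*=\Hom(E_1^\vee,T^*).
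\]
Let $X^+$ and $X^-$ be the quotients by $\GL_n$ of the loci where $I$, respectively $J$, is surjective. The scheme $\widetilde X$ is affine over $\Sym^nY$, so it has a good quotient $X^0$, with maps $\pi^\pm\colon X^\pm\to X^0$. In the classical topology, $X^0$ is the quotient space of $\widetilde X$ in which two points are identified when their orbit closures meet \cite{Ne}. So it has the functoriality required in Lemma \ref{lem:transfer}.

Pull $\Phi_n$ back to $X^\pm$. For $\A^3$ with trivial bundles, $X^0$ is closed in $M^0_{a,a}(n)$ and $\pi^\pm_!\Phi_n=\phi_{f_n}\pi^\pm_*\Z\tw{n-n^2}$. By Proposition \ref{prop:flop}, these are isomorphic shifted perverse sheaves. Lemma \ref{lem:transfer} gives $\pi^+_!\Phi_n\cong\pi^-_!\Phi_n$ for $Y$.

The function $g=J(I\circ\varphi)$ descends to $X^0$. Tensor the last isomorphism with $g^*\mathcal K$, and take the $!$-direct image to $\Sym^nY$. The spaces $X^+$ and $X^-$ are vector bundles of rank $an$ over $\Quot_Y(E_0,n)$ and $\Quot_Y(E_1^\vee,n)$. On each of them $g$ is fibrewise linear. It vanishes identically exactly over the Quot scheme of $\coker\varphi$, respectively $\coker\varphi^\vee$. We conclude by Lemma \ref{lem:fourier}.
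\end{proof}

\subsection{Splitting the stratification}

\begin{prop}\label{prop:split}
For every coherent sheaf $E'$ on $Y$,
\[
\sP_n(E'\oplus\OO^r)\cong\bigoplus_{j+k=n}\sP_j(E')\boxtimes_\cup\sP_k(\OO^r)\tw{rj}.
\]
\end{prop}

\begin{proof}
Let $S_j\subset\Quot_Y(E'\oplus\OO^r,n)$ be the locus of quotients $T$ in which the image $T'$ of $E'$ has length $j$. The unions $S_{\leq j}$ are closed. Define
\[
\eta_j\colon S_j\to F_j=\Quot_Y(E',j)\times\Quot_Y(\OO^r,k),\qquad T\mapsto(T',T/T').
\]
Let $\C^*$ act by scaling $\OO^r$. A subsheaf of $E'\oplus\OO^r$ preserved by one element $t\neq1$ is a direct sum of subsheaves of the two summands. So the fixed locus is the disjoint union of the $F_j$, and the action is free elsewhere. The map $\bar q$ is invariant, so $K=\bar q^*\Phi_n$ is equivariant. We work in the equivariant derived category \cite{BL}.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:hyp}
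\eta_{j!}(K|_{S_j})\cong(\bar q^*\Phi_j\boxtimes\bar q^*\Phi_k)\tw{rj},
\end{equation}
where the right hand side has the trivial equivariant structure. Choose a surjection onto $E'$ from a vector bundle $G$. The map $\eta_j$ for $E'$ is a base change of the map $\eta_j$ for $G$. So we may assume that $E'$ is locally free, of rank $b$ say.

Suppose first that $Y=\A^3$ and $E'=\OO^b$. Then $\eta_j$ is the restriction to $\crit(f_n)$ of the vector bundle \eqref{eq:eta} with $a=0$. That bundle has rank $2jk+rj$, and it is the attracting set of a fixed component of $M^-_{0,b+r}(n)$.

Hyperbolic localisation is restriction to the attracting set followed by $!$-direct image to the fixed locus. There is a natural map from the hyperbolic localisation of $\phi_{f_n}\Z$ to the vanishing cycles of the hyperbolic localisation of $\Z$. As $f_n$ is invariant, this map is an isomorphism modulo every prime \cite[Theorem 3.3]{Ri}. By constructibility it is an isomorphism. Hence
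\[
\eta_{j!}(\phi_{f_n}\Z|_{S_j})\cong\phi_{f_j\oplus f_k}\Z\tw{2jk+rj}.
\]
Since $n^2-n=(j^2-j)+(k^2-k)+2jk$, this is \eqref{eq:hyp} without the equivariant structures, and both sides are shifted perverse sheaves.

Lemma \ref{lem:transfer} extends this isomorphism to $Y$ and any vector bundle $E'$. It is automatically equivariant, since it is an isomorphism of shifted perverse sheaves and $\C^*$ is connected.

\emph{Step 2.} We split the filtration by a variant of the argument of Atiyah and Bott \cite{AB}. For an invariant locally closed subset $Z$ put $\mathsf k(Z)=\hc_!(K|_Z)$. This is an equivariant complex on $\Sym^nY$, where $\C^*$ acts trivially. Consider the triangles
\[
\mathsf k(S_j)\to\mathsf k(S_{\leq j})\to\mathsf k(S_{\leq j-1})\xrightarrow{\ \delta\ }\mathsf k(S_j)[1].
\]
We show by induction on $j$ that $\delta=0$. Let $\tau$ be a generator of $H^2(B\C^*,\Z)$.

Restriction to the fixed locus maps this triangle to a split one. So the composite of $\delta$ with $\mathsf k(S_j)[1]\to\mathsf k(F_j)[1]$ is zero, and $\delta$ factors through $\mathsf k(S_j\setminus F_j)[1]$. The action on $S_j\setminus F_j$ is free, so its equivariant cohomology is bounded. Therefore $\tau^N\delta=0$ for large $N$.

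By Step 1 and induction, the source and target of $\delta$ have trivial equivariant structures. For two such complexes, the projective bundle formula gives
\[
\Hom^*_{\C^*}(\mathcal A,\mathcal B)=\Hom^*(\mathcal A,\mathcal B)\otimes\Z[\tau].
\]
Multiplication by $\tau$ is injective on this group, so $\delta=0$. Thus $\hc_*K\cong\bigoplus_j\mathsf k(S_j)$, and \eqref{eq:hyp} identifies the summands.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3}}

\begin{theorem}\label{thm:global}
Let $\varphi\colon E_1\to E_0$ be a map of vector bundles on $Y$, with $r=\operatorname{rk}E_0-\operatorname{rk}E_1\geq0$. Then \eqref{eq:general} holds on $\Sym^nY$, with integer coefficients, for $E=\coker\varphi$ and $E'=\coker\varphi^\vee$. In particular it holds for every coherent sheaf $E$ of rank $r$ and homological dimension at most one, with $E'=\lExt^1(E,\OO_Y)$.
\end{theorem}

\begin{proof}
Proposition \ref{prop:gflop}, applied to $(\varphi,0)\colon E_1\oplus\OO^r\to E_0$, gives $\sQ_n(E)\cong\sP_n(E'\oplus\OO^r)$. Applied to the zero endomorphism of $\OO^r$, it gives $\sP_k(\OO^r)\cong\sQ_k(\OO^r)$. Now use Proposition \ref{prop:split}.
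\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
The isomorphism \eqref{eq:main} is the case $E=\II_C$ of Theorem \ref{thm:global}.

If $C$ is locally planar, then $\lExt^1(\II_C,\OO_Y)$ is a line bundle on $C$. So $P^j_C\cong\Hilb^jC$, and $\bar q$ takes values in $[R^{\mathrm{pl}}_j(Y)/\GL_j]$. There $\Phi_j\cong\Z$, by Lemmas \ref{lem:planar} and \ref{lem:transfer}.

For \eqref{eq:sym} it remains to extend \eqref{eq:hilb} to $Y$, with rational coefficients. Its right hand side is a sum of shifts of direct images of constant sheaves from products of symmetric powers of $Y$. It is thus a natural complex, and it is the sum of its shifted perverse cohomology sheaves. By Lemma \ref{lem:transfer}, the two sides have isomorphic perverse cohomology sheaves. So it suffices to show that $\sQ_n(\OO_Y)\otimes\Q$ also splits into these.

Let $\lambda$ be the first Chern class of the tautological bundle on $\Hilb^nY$. It induces maps
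\[
\lambda^i\colon{}^p\mathcal H^{3n-i}(\sQ_n(\OO_Y)\otimes\Q)\to{}^p\mathcal H^{3n+i}(\sQ_n(\OO_Y)\otimes\Q).
\]
Whether they are isomorphisms can be checked in charts. On $\A^3$ they are obtained by applying the exact functor $\phi_{f_n}$ to the relative hard Lefschetz isomorphisms \cite{BBD} of $M^+_{1,0}(n)\to M^0_{1,0}(n)$. So they are isomorphisms, and the splitting follows from Deligne's criterion \cite{De}.
\end{proof}

Taking cohomology in \eqref{eq:sym} gives a categorical form of the exponential formula in \cite[Theorem 3]{DR}. Here $t$ records the length.

\begin{corollary}
If $C$ is smooth, there is an isomorphism of bigraded vector spaces
\[
\bigoplus_{n\geq0}H^*(Q^n_C,\Phi\otimes\Q)\,t^n\cong\Sym\Biggl(H^*(C,\Q)[-2]\,t\oplus\bigoplus_{n\geq1}H^*(Y\times\PP^{n-1},\Q)[2-2n]\,t^n\Biggr),
\]
where $\Sym$ is the free graded-commutative algebra.
\end{corollary}

\section{Further directions}\label{sec:further}

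The Hodge-theoretic and motivic forms of \eqref{eq:main} are proved here only for $\A^3$, because transport is a topological operation. It is natural to ask for them whenever $K_Y\cong\OO_Y$.

On a projective Calabi--Yau $3$-fold we have not compared our transition maps with those of \cite{BBDJS}. Nor do we claim that $\Phi_{Q^n_C}$ is the restriction of the perverse sheaf of the ambient Hilbert scheme of curves. As Remark \ref{rem:versal} shows, it takes no account of global obstructions to deforming $C$.

Finally, Theorem \ref{thm:1} identifies the cohomological Hall algebra module of \cite[\S6.2]{DR} with a symmetric algebra, as a graded Hodge structure. We have not constructed the geometric Hopf algebra structure envisaged in \cite[Conjecture 6.2]{DR}.

\begin{thebibliography}{99}

\bibitem{AB} M.~F. Atiyah and R.~Bott, \emph{The Yang--Mills equations over Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

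\bibitem{Ay} J.~Ayoub, \emph{Les six op\'erations de Grothendieck et le formalisme des cycles \'evanescents dans le monde motivique (II)}, Ast\'erisque \textbf{315} (2007).

\bibitem{BR} S.~Beentjes and A.~T. Ricolfi, \emph{Virtual counts on Quot schemes and the higher rank local DT/PT correspondence}, arXiv:1811.09859.

\bibitem{BBS} K.~Behrend, J.~Bryan, and B.~Szendr\H oi, \emph{Motivic degree zero Donaldson--Thomas invariants}, Invent. Math. \textbf{192} (2013).

\bibitem{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{BL} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{BBDJS} C.~Brav, V.~Bussi, D.~Dupont, D.~Joyce, and B.~Szendr\H oi, \emph{Symmetries and stabilization for sheaves of vanishing cycles}, J. Singul. \textbf{11} (2015).

\bibitem{Bro} P.~Brosnan, \emph{On motivic decompositions arising from the method of Bia\l ynicki-Birula}, Invent. Math. \textbf{161} (2005).

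\bibitem{COZZ} Y.~Cao, A.~Okounkov, Y.~Zhou, and Z.~Zhou, \emph{Symmetric quiver varieties and critical stable envelopes}, arXiv:2601.02719.

\bibitem{Ch} C.-H. Chang, \emph{Motivic DT/PT correspondence}, arXiv:2511.22213.

\bibitem{CD} D.-C. Cisinski and F.~D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume Merkurjev (2015).

\bibitem{Da1} B.~Davison, \emph{The critical CoHA of a quiver with potential}, Q. J. Math. \textbf{68} (2017).

\bibitem{Da2} B.~Davison, \emph{The integrality conjecture and the cohomology of preprojective stacks}, arXiv:1602.02110.

\bibitem{DM} B.~Davison and S.~Meinhardt, \emph{Cohomological Donaldson--Thomas theory of a quiver with potential and quantum enveloping algebras}, Invent. Math. \textbf{221} (2020).

\bibitem{DR} B.~Davison and A.~T. Ricolfi, \emph{The local motivic DT/PT correspondence}, arXiv:1905.12458.

\bibitem{De} P.~Deligne, \emph{D\'ecompositions dans la cat\'egorie d\'eriv\'ee}, Motives, Proc. Sympos. Pure Math. 55, Part 1, Amer. Math. Soc., 1994.

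\bibitem{Des} P.~Descombes, \emph{Hyperbolic localization in Donaldson--Thomas theory}, arXiv:2506.22400.

\bibitem{DS} A.~Dimca and B.~Szendr\H oi, \emph{The Milnor fibre of the Pfaffian and the Hilbert scheme of four points on $\C^3$}, arXiv:0904.2419.

\bibitem{Fo} J.~Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968).

\bibitem{JiQ} Q.~Jiang, \emph{On the Chow theory of Quot schemes of locally free quotients}, arXiv:2010.10734.

\bibitem{JiY} Y.~Jiang, \emph{Note on the motivic DT/PT correspondence and the motivic flop formula}, arXiv:1711.07883.

\bibitem{JKMRS} S.~Jindal, A.~Kaushik, S.~Monavari, A.~T. Ricolfi, and S.~Schlegel Mejia, \emph{Purity and Quot schemes on surfaces}, arXiv:2611.37716.

\bibitem{JS} D.~Joyce and Y.~Song, \emph{A theory of generalized Donaldson--Thomas invariants}, Mem. Amer. Math. Soc. \textbf{217} (2012).

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

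\bibitem{KL} Y.-H. Kiem and J.~Li, \emph{Categorification of Donaldson--Thomas invariants via perverse sheaves}, arXiv:1212.6444.

\bibitem{La} G.~Laumon, \emph{Transformation de Fourier homog\`ene}, Bull. Soc. Math. France \textbf{131} (2003).

\bibitem{Ma} D.~B. Massey, \emph{The Sebastiani--Thom isomorphism in the derived category}, Compositio Math. \textbf{125} (2001).

\bibitem{MR} S.~Meinhardt and M.~Reineke, \emph{Donaldson--Thomas invariants versus intersection cohomology of quiver moduli}, J. Reine Angew. Math. \textbf{754} (2019).

\bibitem{MT} M.~Mimura and H.~Toda, \emph{Topology of Lie groups, I and II}, Transl. Math. Monogr. 91, Amer. Math. Soc., 1991.

\bibitem{Ne} A.~Neeman, \emph{The topology of quotient varieties}, Ann. of Math. \textbf{122} (1985).

\bibitem{PaT} T.~P\u adurariu and Y.~Toda, \emph{The local categorical DT/PT correspondence}, arXiv:2211.12178.

\bibitem{PT} R.~Pandharipande and R.~P. Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. \textbf{178} (2009).

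\bibitem{Re} M.~Reineke, \emph{Quiver moduli and small desingularizations of some GIT quotients}, arXiv:1511.08316.

\bibitem{Ri} T.~Richarz, \emph{Spaces with $\mathbb G_m$-action, hyperbolic localization and nearby cycles}, arXiv:1611.01669.

\bibitem{Ric} A.~T. Ricolfi, \emph{The DT/PT correspondence for smooth curves}, Math. Z. \textbf{290} (2018).

\end{thebibliography}

\end{document}
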